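# Surfaces of general type have at most 192 numerically trivial automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at most 192 automorphisms of a complex surface of general type act trivially on its rational cohomology. An example of Catanese and Frapporti attains this bound, so this answers their question on the maximal order of this group.

## 0. Introduction

Let $S$ be a minimal smooth complex projective surface of general type. Let $\mathrm{Aut}_{\mathbb Q}(S)$ be the group of automorphisms acting trivially on $H^*(S,\mathbb Q)$. The following was known.

* Cai [Ca] proved that $|\mathrm{Aut}_{\mathbb Q}(S)|$ is bounded by an absolute constant, and that it is at most 4 if $\chi(\mathcal O_S)>188$.
* Cai–Liu–Zhang [CLZ] and Cai–Liu [CL] proved that it is at most 4 if $q(S)>0$.
* Catanese and Frapporti [CF, Theorem 4] treated surfaces with $p_g=q=0$ that are isogenous to a product of unmixed type. These are the free quotients of a product of two curves of genus $\ge2$ by a diagonal action. For them $|\mathrm{Aut}_{\mathbb Q}(S)|\le192$, and equality occurs.

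Catanese and Frapporti ask for the maximum over all minimal surfaces of general type, and whether it is 192 [CF, Questions 1(II) and 3]. Combining Cai's theorem with Xiao's bound $|\mathrm{Aut}(S)|\le42^2K_S^2$ gives only about $3\cdot10^6$.

**Theorem.** *Every minimal complex surface of general type satisfies $|\mathrm{Aut}_{\mathbb Q}(S)|\le192$. Hence the maximum is exactly 192.*

The new part is the upper bound for arbitrary regular surfaces. We use [CF] for the example and for surfaces isogenous to a product.

The starting point is an idea of Y. Chen [Ch] for surfaces with $p_g=0$ and $K^2=7$. He compares the Lefschetz formulae with the intersection numbers of the fixed curves of conjugate involutions. This forces involutions to be central, and his argument ends on a quotient surface whose Picard number is known. For numerically trivial groups the same mechanism works on every surface: conjugate curves have the same class, an automorphism fixing a negative curve pointwise is central, and all quotients have the Picard number of $S$. We combine this with the cone theorem and the orbifold Bogomolov–Miyaoka–Yau inequality.

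## 1. Preliminaries

By [CLZ, CL] we assume $q=0$. Write $G=\mathrm{Aut}_{\mathbb Q}(S)$, $K=K_S$, $\chi=1+p_g$, $e=e(S)=12\chi-K^2$ and $V=H^0(2K)$. Recall that $K^2\le9\chi$. Curves are irreducible, $g$ denotes geometric genus, and $\mathbb Z_n=\mathbb Z/n$.

### 1.1. Quoted results

We use the Lefschetz and $G$-signature formulae, the cone and contraction theorems for surfaces, the odd order theorem, and the following results.

**(Q1)** [L, Theorem 0.1] If $(X,\Delta)$ is a log canonical projective surface pair and a multiple of $K_X+\Delta$ is effective, then $(K_X+\Delta)^2\le3e_{\rm orb}(X,\Delta)$. The local orbifold Euler number of $\mathbb C^2$ with coefficients $b_1,b_2$ on the axes is $(1-b_1)(1-b_2)$. It is divided by the degree under quotients that are étale in codimension one.

**(Q2)** Let $p_g=0$. The tricanonical map is birational (Bombieri, Miyaoka, Bombieri–Catanese). If $K^2\ge2$, the bicanonical map is generically finite (Xiao), hence of degree at most $4K^2/(K^2-1)\le8$. See [BCP] for these facts. If $K^2\ge5$, it is a morphism (Reider) of degree 1, 2 or 4 [MP].

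**(Q3)** [H, (1.1.2)] A $p$-group acting on a smooth projective variety of dimension $<p$ has a fixed point if some Chern number is prime to $p$. So if $\chi=1$, every $p$-subgroup of $G$ with $p\ge5$ has a fixed point.

**(Q4)** [S] A finite group with a nontrivial partition and no nontrivial solvable normal subgroup is $PSL_2(v)$, $PGL_2(v)$ or a Suzuki group $Sz(v)$.

**(Q5)** [PY, CS] If $p_g=0$ and $K^2=9$, then $|\mathrm{Aut}(S)|\le21$.

### 1.2. Group actions on curves

Let a group of order $m$ act faithfully on a smooth curve of genus $g\ge2$, and write $2g-2=m\mu$. The *periods* are the orders of the nontrivial point stabilizers. The following facts are classical.

**(C1)** If $\mu<1/16$, the signature is $(2,3,7)$, $(2,3,8)$, $(2,4,5)$ or $(2,3,9)$, with $\mu=1/42,\ 1/24,\ 1/20,\ 1/18$. If some period exceeds 12, then $\mu>1/12$. If all periods are odd, then $\mu\ge4/21$, except for $(3,3,5)$, where $\mu=2/15$. If all periods are at least 5, then $\mu\ge2/5$. If the quotient is irrational, then $\mu\ge1/2$.

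**(C2)** In any genus, suppose the group preserves a set of $b\ge1$ points and $2g-2+b>0$. Then $m\le6(2g-2+b)$, and $m\le3(2g-2+b)$ if $m$ is odd.

**(C3)** In any genus, a linearized line bundle $L$ has an invariant rational section. So $m$ divides $\deg L\cdot\mathrm{lcm}(\text{periods})$.

**(C4)** In genus 2, either $m\le24$, or $m=48$ with signature $(2,3,8)$. The abelian groups in genus 2 have order $1,\dots,6,8,10$ or $12$, the last being $\mathbb Z_2\times\mathbb Z_6$. In genus 3 or 4, a group of order $>96$ is the group of Klein's or Bring's curve, and its orbits have at least 24 points.

**(C5)** Abelian groups satisfy $m\le4g+4$, and cyclic groups satisfy $m\le4g+2$. In genus $\le1$, an abelian group whose free locus has negative Euler number has order $\le9$ and exponent $\le6$.

We also need one refinement.

**(C6)** *If the group is abelian, $m\ge36$, and no period equals 2, then $m\le3g+6$.*

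Indeed, $\mu\ge2/3$ unless the signature is a triangle $m_1\le m_2\le m_3$. In that case any two of the three standard generators generate the group. Hence $2g-2\ge m-m/m_1-2\min(m_1,m/m_1)\ge2m/3-6$.

### 1.3. Fixed curves

Let $H\subset G$. The *inertia group* $I_C$ of a curve $C$ consists of the elements of $H$ fixing $C$ pointwise. It is cyclic, of order $r_C$. If $r_C>1$, we call $C$ a *ramification curve*; it is then smooth. We take $H=G$ unless stated otherwise. The divisorial part of the fixed locus $S^h$ is denoted $R_h$. The *orbit* of a curve is the reduced sum of its conjugates, and $\ell$ denotes their number. A curve is *negative* or *positive* according to the sign of $C^2$.

**Lemma 1.**

1. Negative curves are $G$-invariant. Distinct conjugates of a curve of square zero are disjoint. The inertia group of a $G$-invariant curve is central.
2. A curve with $C^2\ge0$ has $p_a(C)\ge2$, and $KC\ge2$ unless $K^2=1$.
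3. Point stabilizers embed in $U(2)$. Those of odd order are abelian.
4. We have $e(S^h)=e$ for all $h\in G$. An involution $\sigma$ has $R_\sigma^2=K^2-8\chi$, and it has $4\chi+KR_\sigma$ isolated fixed points.

*Proof.* For (1), note that $hC\cdot C=C^2$. If $C$ is invariant, conjugation preserves the faithful character of $I_C$ on the normal bundle, so it acts trivially on $I_C$. Part (2) follows from adjunction and the index theorem. Part (3) is linearization. Part (4) follows from the Lefschetz and $G$-signature formulae. ∎

### 1.4. Inequalities

Let $\pi:S\to X=S/H$. Then $\pi^*$ identifies the numerical divisor classes of $X$ and $S$ over $\mathbb Q$. Let $T=\sum t_CC$ be an $H$-invariant $\mathbb Q$-divisor supported on ramification curves of $H$, with $0\le t_C\le r_C-1$. Then
$$K-T=\pi^*(K_X+\Delta_T),$$
where $\Delta_T$ has coefficient $1-(1+t_C)/r_C$ along $\pi(C)$. The pair $(X,\Delta_T)$ is klt.

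Suppose the components of $T$ are disjoint. The local orbifold Euler number at $\pi(x)$ is then $(1+t_C)/|H_x|$ if $x\in C$, and $1/|H_x|$ if $x\notin T$. So if $K-T$ is effective or big, (Q1) gives
$$(K-T)^2\le3\Big(e+\sum t_C\,e(C)\Big).\tag{1}$$
For $T=tY$ with $Y$ reduced, this reads
$$t(KY+3Y^2)+t^2Y^2\le3e-K^2.\tag{2}$$

For a positive ramification curve $C$, let $t_0$ be the smaller root of $(K-tC)^2=0$. Letting $t$ increase to $t_0$ in (1), we get
$$2t_0KC=K^2+t_0^2C^2,\qquad t_0^2\le K^2/C^2,\qquad t_0(2g-2)\le e\ \text{ if } t_0\le r_C-1.\tag{3}$$

**Lemma 2.** If $D$ is a nonempty union of supports of pluricanonical divisors, then $e(S\setminus D)>0$. If $D\in|jK|$, then $e(S\setminus D)\le e+j(j+1)K^2$.

*Proof* (the first part is standard; cf. [GP]). The divisor $D$ is connected and big. Take a log resolution with reduced boundary and run the log minimal model program. The boundary stays a connected curve. A contracted curve outside the boundary is rational and meets the boundary in at most one point. So the Euler number of the open part never increases. At the end the log canonical divisor is nef and big, and (Q1) shows that this Euler number is positive.

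For the second part, $e(D_{\rm red})\ge2-2h^1(\mathcal O_D)=-j(j+1)K^2$. ∎

**Lemma 3.** Let $p_g=0$.

1. If $H\subset G$ is abelian of exponent $n\ge2$, then, with inertia taken in $H$,
$$\sum(r_C-1)KC\le(n+1)K^2+2|H|/n.$$
2. For an involution $\sigma$ we have $KR_\sigma\le K^2$. For $z$ of order 3, the components of $R_z$ with a given normal eigenvalue have total $K$-degree at most $K^2$.
3. For $z$ of order 3 we have $\dim V^z=K^2-5-R_z^2$.

*Proof.* The bundle $nK$ descends to a line bundle $L$ on $X=S/H$. Let $M$ be $\omega_X$ or an eigensheaf of $\pi_*\mathcal O_S$. Then $M\otimes L$ is a summand of $\pi_*\mathcal O((n+1)K)$ or of $\pi_*\mathcal O(nK)$, so it has no higher cohomology. Hence
$$\chi(M)+\tfrac12L(L+2M-K_X)\ge0.$$
Taking $M=\omega_X$ gives (1).

Now let $|H|=p\in\{2,3\}$ and let $M$ be a nontrivial eigensheaf. Then $\chi(M)=0$, and $\pi^*M$ is numerically $-\sum j_CC$ with $1\le j_C<p$. Thus $\sum(2j_C-p+1)KC\le(p-1)K^2$. This gives (2).

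For (3), let $n_i$ be the number of isolated fixed points of type $\frac13(1,i)$. The signature and holomorphic Lefschetz formulae give
$$K^2-8=\tfrac13(4R_z^2+n_2-n_1),\qquad \mathrm{Re}\,\mathrm{tr}(z|V)=\tfrac13(n_2-n_1)-\tfrac16R_z^2.$$
Since $\dim V=K^2+1$, the claim follows. ∎

## 2. Abelian subgroups

When $p_g=1$, let $\omega$ be a nonzero 2-form and let $D_\omega$ be its divisor. The form $\omega$ is $G$-invariant. So each ramification curve $C$ occurs in $D_\omega$ with a multiplicity $a$ such that $r_C\mid a+1$.

**Proposition 4.** If $p_g=1$, every abelian subgroup $A\subset G$ has order at most 42.

*Proof.* Put $U=S\setminus D_\omega$. If $A$ acts freely on $U$, then $|A|\le e(U)\le24+K^2\le42$ by Lemma 2.

Otherwise some point of $U$ has a stabilizer $H\subset SL_2$, cyclic of order $h\ge2$. Its orbit gives $|A|/h$ singular points of type $A_{h-1}$ on $S/H$. The descended 2-form does not vanish near their resolutions. So these configurations survive on the minimal model of $S/H$, whose Euler number is at most 24. Contracting them and applying (Q1) gives $(|A|/h)(h-1/h)\le24$. Hence $|A|\le32$. ∎

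**Proposition 5.** Let $p_g=0$ and $K^2\le7$, and let $A\subset G$ be abelian. Then $|A|\le96$. If $|A|$ is odd, then $|A|\le63$ for $K^2=5,6$, and $|A|\le72$ for $K^2=7$.

*Proof.* Let $A$ be a counterexample of minimal order, so that $|A|>63$. Inertia groups and orbits now refer to $A$. Let $S^0$ be the locus where $A$ acts freely.

**Step 1: $e(S^0)>0$.**

Put $j=3$ if $K^2\le4$, and $j=2$ otherwise. Let $D_i$ be the divisors of an eigenbasis of $H^0(jK)$. Put $D=\bigcup D_i$ and $U=S\setminus D$. Then
$$KD_i\le14,\qquad D_i^2\le36,\qquad p_a(D_i)\le25.$$
Stabilizers of points of $U$ lie in the kernel $A_0$ of the action on $\mathbb P(H^0(jK))$. By (Q2), $|A_0|$ divides 4, and $A_0=1$ if $j=3$.

An involution of $A_0$ has no isolated fixed point in $U$. Otherwise the orbit of that point would give $|A|/4\le4+K^2\le11$, by Lemmas 1 and 3. No $(-2)$-curve meets $U$, since its image would be an $A$-fixed point with all coordinates nonzero, forcing $A=A_0$. Every other curve meeting $U$ carries a nonconstant unit there, so its part in $U$ has Euler number $\le0$. Therefore
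$$e(U\cap S^0)\ge e(U)>0.$$

It remains to prove $e(D\cap S^0)\ge0$. An orbit of components of $D_i$ has $\ell\le7$, by Lemma 1. A reduced subdivisor of $D_i$ with $c$ components has total delta invariant $\delta\le24+c$.

Two distinct orbits cannot meet in $S^0$, for they would meet in at least $|A|$ points. If they lie in one $D_i$, this contradicts $\delta\le38$. Otherwise it contradicts the fact that their intersection number is at most $j^2K^2\le36$.

Let $O$ be an orbit of non-ramification components. Suppose a point of its normalization with trivial stabilizer maps to a singular point of $O$, or to a point outside $S^0$. If the image point has stabilizer $H$, it carries at least $|H|$ branches and contributes at least $|H|/2$ to $\delta$. Then $|A|/2\le\delta(O)\le31$, a contradiction. So $O\cap S^0$ is the free locus of the normalization.

Suppose $e(O\cap S^0)<0$, and let $\Gamma$ be a component of $O$. By (C5), $g(\Gamma)\ge2$, since otherwise $|A|\le9\ell\le63$.

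*The case $\ell>1$.* Here $\ell K\Gamma\le14$ and $\ell^2\Gamma^2\le36$. So (C5) gives $|A|\le28+72/\ell+8\ell<96$. Suppose $|A|$ is odd and $K^2\ge5$. Then either $\ell=3$ and $g\le4$, or $\ell\in\{5,7\}$ and $g=2$. By (C4) and (C5), $|A|\le60$. Both conclusions contradict the choice of $A$.

*The case $\ell=1$.* The bounds for odd order follow from (C6), since $g\le3K^2+1$ when $K^2\ge5$. Also $|A|\le4g+4\le92$ unless $K^2=4$.

So let $K^2=4$ and $|A|>96$. Then $g\in\{24,25\}$ and $\delta(\Gamma)\le1$. By (C6), some involution $\sigma$ has more than 48 fixed points on the normalization. On the other hand, $K\Gamma\le12$, $\Gamma^2\ge34$, $KR_\sigma\le4$ and $R_\sigma^2=-4$. The projections of $\Gamma$ and $R_\sigma$ to $K^\perp$ therefore have squares at least $-2$ and $-8$. This gives $R_\sigma\Gamma\le12+4$. As $\sigma$ has at most 8 isolated fixed points on $S$, it has at most $16+8+1$ fixed points on the normalization. This contradiction completes Step 1.

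**Step 2: a counting inequality.**

Write $A=\langle x\rangle\times B$, where the order $b$ of $x$ is the exponent of $A$. Let $a$ be the exponent of $B$, so that $\mathbb Z_a^2\subset A$. Fix a primitive $b$-th root of unity $\zeta$. Call a character $\psi$ *admissible* if $\psi(x)=\zeta$. There are $|B|$ admissible characters, and their kernels are isomorphic to $B$.

For an orbit $O$ of ramification curves, let $I_O$ be its inertia group. Put $r=|I_O|$, $m=|A|/r$ and $k=KO$. Let $O^0\subset O$ be the locus with stabilizer exactly $I_O$.

For admissible $\psi$, the $\psi$-isotypic Euler characteristic of $S$ is zero. Computing it on the stratification by stabilizers gives
$$0=\frac{e(S^0)}{|A|}+\sum_{I_O\subset\ker\psi}\frac{e(O^0)}{m}+(\text{a nonnegative contribution from finitely many points}).$$
By Step 1, every admissible $\psi$ is trivial on some $I_O$ with $e(O^0)<0$. Call the orbits arising in this way *relevant*. A given relevant $I_O$ is killed by exactly $|B|/r$ admissible characters. Summing over relevant orbits, we obtain
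$$\sum1/r\ge1,\qquad\text{that is,}\qquad\sum m\ge|A|.\tag{4}$$

For a relevant orbit we have $r\mid a\mid b\mid m$. Its components $C$ are disjoint, so $C^2=0$ if $\ell>1$. They have genus at least 2. Otherwise $C$ would be negative and invariant, and (C5) would give $m\le9$ and $r\le b\le6$. Now (C5) yields
$$m\le6k\ \text{ if } C^2\le0,\qquad m\le2k+2C^2+8\ \text{ if } C^2>0.\tag{5}$$
If $2\mid r$ or $3\mid r$, then $k\le K^2$ by Lemma 3(2). In that case $\ell\le3$, $C^2\le k$ and $m\le36$.

**Step 3: every relevant orbit has $r\ge5$.**

If $r=2$, then $|A|\le72$, which is not a counterexample. Let $r\in\{3,4\}$.

We first show that $\ell=1$ implies $g\le5$. If not, then $k+C^2\ge10$. So $K^2\ge5$, $C^2\ge10-K^2$ and $t_0<2$. By (3),
$$10t_0\le12-K^2,\qquad t_0\ge\tfrac12+t_0^2C^2/(2K^2).$$
For $K^2=7,6,5$ the second inequality gives $t_0>0.5$, $t_0>0.6$, $t_0=1$ respectively. Each contradicts the first.

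If $\ell=2$, the components have genus 2. So $\ell\le2$ gives $m\le24$. Then $|A|\le96$, and $|A|\le63$ if $|A|$ is odd.

Hence $\ell=3$, $k=6$ and $g=2$. By (C4), the relation $r\mid m$, and the choice of $A$, the stabilizer of a component acts on it as $\mathbb Z_2\times\mathbb Z_6$.

If $r=3$, an involution $h\in A$ induces the hyperelliptic involutions and has 18 fixed points on $O$. If $r=4$, an element $h$ of order 3 has 12 fixed points on $O$. Choose $z\in I_O$ of prime order. Then $zh$ has order 6, and these points are isolated in $S^{zh}$.

The curves in $S^{zh}$ are disjoint from $O$. So they have square $\le0$, and each has Euler number at least minus its $K$-degree. By Lemma 3(2), their total $K$-degree is at most $K^2$ if $r=3$, and at most $K^2-6$ if $r=4$. In both cases $e(S^{zh})\ge18-K^2>e$, a contradiction.

**Step 4: conclusion.**

Every $r\ge5$ is divisible by 6, 8, 9 or a prime $\ge5$. At most one of these numbers divides $a$. Otherwise $a\ge18$ is composite, and $\mathbb Z_a^2$ has a proper subgroup of order $>96$, contradicting minimality. So one such number $n$ divides every relevant $r$. Lemma 3(1), applied to the $n$-torsion subgroup $A[n]$, gives
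$$(n-1)\sum k\le(n+1)K^2+2|A[n]|/n.\tag{6}$$

Suppose $n\in\{6,8,9\}$. By (5), the index theorem and $k\le K^2$, we have $m\le\gamma k$, where
$$\gamma=6\ \ (K^2\ge4),\qquad\gamma=8\ \ (K^2=2,3),\qquad\gamma=12\ \ (K^2=1).$$
Then (4) and (6) give $(n-1-2\gamma/n)|A|\le\gamma(n+1)K^2$. For $n=6,8,9$ this yields $|A|\le98,\ 68,\ 63$ respectively. For $n=6$, the order is a multiple of 36, so it is at most 72. None of these is a counterexample.

Suppose $n=p\ge5$. By (Q3), $|A[p]|=p^2$. By (4) there are at least $p$ relevant orbits, and each has $k\ge2$ unless $K^2=1$. So (6) forces $p=5$, $K^2\ge5$ and $\sum k\le13$.

Some orbit therefore has $k=2$, and it is a single curve of genus 2. Since $5\mid r\mid m$ and $rm>63$, (C4) gives $r=m=10$. Thus $|A|=100$, and every relevant orbit has $(r,m)=(10,10)$ or $(5,20)$. In the second case (5) gives $k\ge4$. Hence $\sum k\ge\sum20/r\ge20$, a contradiction. ∎

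## 3. Negative ramification curves

**Proposition 6.** Suppose $p_g=1$, or $p_g=0$ and $K^2\le7$. If $G$ has a negative ramification curve, then $|G|\le192$.

*Proof.* Suppose $|G|>192$. By Section 2, $G$ has no abelian subgroup of index $\le2$. Let $C$ be any negative ramification curve. Its inertia group $I$ is central, of order $r$. Put $d=-C^2$ and $k=KC=2g-2+d$.

**Step 1: $K-(r-1)C$ is not nef.**

Otherwise $2(r-1)k+(r-1)^2d\le K^2\le18$. The possibilities are:

* $r=2$ and $4g-4+3d\le K^2$;
* $r=3$ and $g+d\le3$;
* $r=4$ and $(g,d)=(1,1)$;
* $r=4$, $(g,d)=(0,2)$ and $K^2=18$.

The last is impossible, since a ball quotient contains no rational curve.

If $g=0$, then $G/I$ is neither cyclic nor dihedral, so $|G|\le60r\le180$. If $g=1$, apply (C3) to the $r$-th power of the normal bundle. It shows that the translation subgroup of $G/I$ has order at most $rd$. So $|G|\le6r^2d\le144$. If $g=2$, then $|G|\le48r\le144$.

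Finally let $g\in\{3,4\}$, so that $r=2$ and $p_g=1$. Write $D_\omega=aC+D'$ with $C\not\subset D'$. Then $ak\le18$, and $D'|_C$ is an invariant effective divisor of degree $k+ad\le13$. By (C4), $|G/I|\le96$. Each case contradicts $|G|>192$.

**Step 2: an extremal curve.**

Apply the cone theorem to $X=S/I$ and $\Delta=\Delta_{(r-1)C}$. We get an extremal rational curve $E$ with $(K_X+\Delta)E<0$. It is negative, because either the Picard number is at least 3 or $K-(r-1)C$ is effective.

The preimage $C_1$ of $E$ is irreducible and $G$-invariant, by Lemma 1. It is distinct from $C$ and meets $C$. So its inertia group $I_1$ meets $I$ trivially, and $E\not\subset\Delta$. In particular $K_XE<0$.

The subgroup $I\times I_1$ is central, and $G/(I\times I_1)$ acts faithfully on the normalization of $E$. This quotient is neither cyclic nor dihedral. So it is $A_4$, $S_4$ or $A_5$, and $I\times I_1=Z(G)$. Its smallest orbit on $\mathbb P^1$ has $\nu=4$, $6$ or $12$ points respectively.

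The different of $(X,E)$ on the normalization of $E$ is invariant and has degree $<2$. Its nonzero coefficients are at least $1/2$, so it vanishes. Hence $E$ is a $(-1)$-curve in the smooth locus of $X$. The image of $C$ meets $E$ in at least $\nu$ points. Therefore
$$KC_1=r(K_X+\Delta)E+(r-1)CC_1\ge(\nu-1)r-\nu.\tag{7}$$

The action on the normal bundle $\mathcal O_E(-1)$ embeds $G/I$ in $GL_2$, with $I_1$ as its subgroup of scalars. The commutator subgroup lies in $SL_2$ and has even order, so it contains $-1$. Thus $r_1=|I_1|$ is even, and $C_1$ is again a negative ramification curve.

**Step 3.** Repeat the argument with $C_1$ in place of $C$. We obtain a curve $C_2\ne C_1$ whose inertia group has even order $r_2$, with $|Z(G)|=r_1r_2$. Hence $r=r_2$.

We have $KC_1+KC_2\le18$. For $p_g=1$ this holds because both curves lie in $D_\omega$, and for $p_g=0$ it follows from Lemma 3(2). Adding the two instances of (7) gives
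$$(\nu-1)(r_1+r_2)\le18+2\nu.$$
For $\nu=12$ this is impossible. For $\nu=6$ it gives $r_1r_2\le8$, and for $\nu=4$ it gives $r_1r_2\le16$. In both cases $|G|\le192$. ∎

## 4. Surfaces with $p_g>0$

**Proposition 7.** If $p_g\ge2$, then $|G|\le108$.

*Proof.* The canonical map factors through $S/G$. If it is generically finite, then $|G|\le K^2/(p_g-2)\le36$.

Otherwise $|K|=|(p_g-1)\Phi|+Z$, where $|\Phi|$ is a pencil with irreducible general member, and $G$ preserves every member. We have $\Phi^2\le K\Phi\le K^2/(p_g-1)\le27$, so $2g(\Phi)-2\le54$. The general curve $\Phi/G$ is irrational, since $S/G$ is not uniruled. Now apply (C1). ∎

**Proposition 8.** If $p_g=1$, then $|G|\le192$.

*Proof.* Suppose $|G|>192$. By Proposition 6, no ramification curve is negative. No negative curve has rational normalization: $G$ would act faithfully on it, and Proposition 4 would give $|G|\le84$. In particular $S$ contains no smooth rational curve. Put $D=D_\omega$, and note that $3e-K^2=72-4K^2$.

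**Step 1: if $|G|$ is even, then $K^2=16$ and there is no ramification curve.**

An involution $\sigma$ has $R_\sigma^2=K^2-16\ge0$. If $K^2\ge17$, then $KR_\sigma\ge5$, and (2) with $t=1$ fails. So $K^2=16$, and all curves fixed by involutions have square zero. By (2) with $t=2$, there is no positive ramification curve with $r\ge3$ either.

Suppose $C$ is a ramification curve, with orbit $O$. Then (2) gives $(r-1)KO\le8$. Removing from $D$ its components in $O$ and restricting to $C$ gives an invariant effective divisor of degree $KC=2g-2$. So the faithful quotient of the stabilizer of $C$ has a point stabilizer of order at least $1/\mu$. By (C1), $\mu\ge1/12$. Hence $|G|=r\,KO/\mu\le16\cdot12$, a contradiction.

**Step 2: $D_{\rm red}$ is smooth.**

Suppose not. Let $\Gamma$ be a component of $D$, with multiplicity $a$, inertia of order $r$, and $\ell$ conjugates. Let $b\ge1$ be the number of its branches through singular points of $D_{\rm red}$. Every component has nonnegative intersection with $K+D_{\rm red}$. Therefore
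$$a\ell(2g-2+b)\le(K+D_{\rm red})D\le2K^2.$$

Suppose $2g-2+b>0$, and apply (C2). For even order we get $|G|\le6\cdot32=192$. For odd order we have $r\le3a/2$, so $|G|\le\frac32\cdot3\cdot36=162$.

So every component has $g=0$ and $b\le2$. It follows that there is no ramification curve and that no component is negative. The stabilizer of $\Gamma$ has a cyclic subgroup of index $\le2$. We claim that $G$ has a cyclic subgroup of index $\le4$, which gives the contradiction $|G|\le168$.

If some $\Gamma$ has square zero, another component meets all its $\ell$ disjoint conjugates. So $\ell\le2$, and the claim holds.

Otherwise all components are positive, and the index theorem gives $a\ell\le\sqrt{K^2}<5$. The claim holds if the stabilizer of $\Gamma$ is cyclic. If it is not, an involution exchanges the two special branches and fixes a smooth point of $D_{\rm red}$ on $\Gamma$. It acts there as $-1$. Invariance of $\omega$ makes $a$ even, so $\ell\le2$ again.

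**Step 3.** Now $D=a\Gamma$ with $\Gamma$ smooth, $K^2=a^2\Gamma^2$ and $2g-2=(a+1)\Gamma^2$.

Suppose $\Gamma$ is a ramification curve. Then $|G|$ is odd and $r\mid a+1$. Inequality (2) with $t=2$ gives $(4a^2+2a+10)\Gamma^2\le72$. So $a=2$, $r=3$ and $g\le4$. By (C1), $|G|\le3\cdot45$.

So there is no ramification curve. If $a\ge2$, then $\Gamma^2\le4$ and $2g-2\le12$, so $\mu<1/16$. By (C1), and (C3) applied to the normal bundle, $|G|\le4\cdot42$.

Hence $a=1$. At a point of $\Gamma$, the tangent and normal characters $\tau,\nu$ of the stabilizer are both faithful, and $\tau\nu^2=1$. So all periods are odd. By (C1), either $|G|\le36\cdot21/4=189$, or the signature is $(3,3,5)$ and $|G|=15K^2$.

In the latter case Step 1 gives $|G|\in\{195,225,240,255\}$. No perfect group has one of these orders, or one third of one of them. The $(3,3,5)$ triangle group has abelianization $\mathbb Z_3$. Its commutator subgroup has abelianization $\mathbb Z_5^2$, which is irreducible under $\mathbb Z_3$. So $75$ divides $|G|$, and $|G|=225$. But a group of order 225 has an abelian subgroup of order 75, contradicting Proposition 4. ∎

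## 5. Surfaces with $p_g=0$ and $K^2\le7$

**Proposition 9.** In this range $|G|\le192$.

*Proof.* Suppose $|G|>192$. By Proposition 6, no ramification curve is negative. An involution would have $R_\sigma^2=K^2-8<0$. So $|G|$ is odd, $G$ is solvable, and all point stabilizers are abelian. By Lemma 3(3), $3\nmid|G|$ if $K^2\le4$.

Let $F$ be the Fitting subgroup, with Sylow subgroups $F_p$. It contains its centralizer. We use the following observation.

$(*)$ *Let $s$ be a prime. If an $s$-element $x$ normalizes but does not centralize a subgroup $E$ of prime order, then $s\mid e$.*

Indeed, $x$ has no fixed point on $S^E$, because stabilizers are abelian, and $e(S^E)=e$.

**Case 1: $K^2\ne6$.**

Here $3\nmid|G|$ or $3\nmid e$. With (Q3), every Sylow subgroup has a fixed point, so it is abelian of rank $\le2$. Thus $F$ is abelian and $|F|\le96$.

If $F_5$ is not cyclic, then $|F|=25$ or $75$. The value 75 is excluded by Proposition 5 for $K^2\ge5$, and by $3\nmid|G|$ for $K^2\le4$. So $F=\mathbb Z_5^2$, and $G/F\subset GL_2(5)$ has order at most 3, a contradiction. Hence $F_5$ is cyclic.

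Let $s$ be a prime and let $x\notin F$ be an $s$-element. It acts nontrivially on $E=F[p]$ for some prime $p\ne s$. If $E$ is not cyclic, then $E=\mathbb Z_7^2$ and $s=3$. In that case $x$ acts nontrivially on an eigenline, contradicting $(*)$. So $E=\mathbb Z_p$, $s\mid e$, $s\ge5$ and $p\equiv1\pmod{2s}$.

An irreducible representation of $E\langle x\rangle$ that is nontrivial on $E$ has dimension divisible by $s$. If $K^2=1$, then $s=11$, whereas $E$ acts nontrivially on the 4-dimensional space $H^0(3K)$. If $K^2\ge2$, then $p\ge11$ and (Q2) show that $E$ acts nontrivially on $V$. So $s\le K^2+1$. Together with $s\mid12-K^2$, this forces $K^2=7$ and $s=5$.

Since $|F|\le72$, the prime $p$ is unique and $|G/F|=5$. Hence $F=\mathbb Z_p$ or $F=\mathbb Z_{55}$. In particular $|G|$ is prime to 6, and $|Z(G)|\in\{1,5\}$.

The space $V^E$ has dimension $8-5=3$, and $G/E$ is abelian. So there is a $G$-invariant divisor $D\in|2K|$. An orbit of non-invariant components of $D$ consists of at least five disjoint curves of square zero and $K$-degree 2. There is at most one such orbit, and it cannot support $D$. So $D$ has an invariant component $\Gamma$, with inertia of order $r\in\{1,5\}$.

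The group $G/I_\Gamma$ is nonabelian of order prime to 6. Therefore $g(\Gamma)\ge2$, and $|G|\le\frac52r(2g-2)$ by (C1). If $r=1$, then $2g-2\le42$ and $|G|\le105$. If $r=5$, Lemma 3(1) gives $K\Gamma\le11$. Then $2g-2\le14$: this is immediate if $\Gamma^2=0$, and it follows from (3) if $\Gamma^2>0$. So $|G|\le175$, a contradiction.

**Case 2: $K^2=6$.**

Abelian subgroups have order $\le63$, so $G$ has no abelian subgroup of index $\le3$. Since $e=6$, every 3-subgroup has an orbit of length $\le3$. It therefore has an abelian subgroup of index $\le3$, and order at most 81. Write $F=F_3\times Q$. By (Q3), $Q$ is abelian.

We claim that every $s$-element $x$ with $s\ge5$ centralizes $F$. It centralizes $F_s$, because the Sylow $s$-subgroups are abelian. It centralizes the other cyclic Sylow subgroups of $Q$, by $(*)$. It centralizes $\mathbb Z_5^2$ and $\mathbb Z_7^2$, by the orders of their automorphism groups.

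If $x$ acts nontrivially on $F_3$, then $s=13$, and the Frattini quotient of $F_3$ is $\mathbb Z_3^3$ with irreducible action. (Rank 4 would give an abelian group of order 81.) The commutator pairing on $\mathbb Z_3^3$ has a nonzero invariant radical, so $F_3$ is abelian. Thus $F_3=\mathbb Z_3^3$. But then a faithful representation of $G$ has dimension at least 13, whereas $V$ is faithful by (Q2) and has dimension 7. This proves the claim.

Consequently $G=Q\rtimes P$, where $P$ is a Sylow 3-subgroup. The group $P$ does not centralize $Q$, since otherwise $G$ would have an abelian subgroup of index $\le3$.

Suppose $Q$ is cyclic. As $|Q|\le63$, exactly one prime $p\equiv1\pmod3$ divides $|Q|$. Put $E=Q[p]$. Since $e(S^E)=6$, the group $P$ has an orbit of length $\le3$ on $S^E$. The corresponding stabilizer is abelian and centralizes $E$, hence $Q$. This gives an abelian subgroup of index $\le3$, a contradiction.

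So $Q=\mathbb Z_5^2$ or $\mathbb Z_7^2$, and $P$ acts faithfully on $Q$ by Proposition 5. As $|G|>192$, we have $Q=\mathbb Z_7^2$ and $|P|=9$. The group $P$ acts freely on the nonempty finite set $S^Q$. Each point of $S^Q$ lies on two ramification curves of $Q$. The sum $R$ of all these curves has no negative component, so $R^2\ge18$. But Lemma 3(1) gives $KR\le10$, and so $R^2\le100/6$. This is a contradiction. ∎

## 6. Surfaces with $p_g=0$ and $K^2=8$

Here $e=4$, the signature is zero, and $\mathrm{Num}(S)$ is unimodular of rank 2. Suppose $|G|>192$.

There is no positive ramification curve. Indeed, if $t_0\le r-1$, then (3) gives $t_0KC\ge4$, and so $t_0(2g-2)>e$, contradicting (3). If $t_0>r-1$, then (2) with $t=1$ gives $KC+4C^2\le4$, which is absurd.

### 6.1. There is no negative ramification curve

The surface contains no smooth rational curve. If one had square $-d\le-2$, contracting it and applying (Q1) would give $8+(d-2)^2/d\le6+3/d$, which is false.

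If $\mathrm{Num}(S)$ is even, then $K=(2,2)$ in the hyperbolic plane, and the class $(x,y)$ has $p_a=(1+x)(1+y)$. So a negative curve would have $p_a=0$, and there is none.

If $\mathrm{Num}(S)$ is odd, choose an orthogonal basis with $u^2=1$, $v^2=-1$ and $K=3u-v$. The class $xu-yv$ has $2p_a=(x+y+2)(x-y+1)$. So a negative curve has class $xu+(x+1)v$ with $x\ge0$. It has $p_a=x+1$ and square $-d$, where $d=2x+1$. Two such classes have negative product, so there is at most one negative curve.

Suppose this curve $C$ is a ramification curve, with inertia group $I$ of order $r$. Then $r$ is odd, since an involution has $R_\sigma^2=0$ and fixes no positive curve. The cone of curves is spanned by $C$ and $\Phi_0=u-v$, where $K\Phi_0=2$ and $C\Phi_0=d$.

If $(K-(r-1)C)\Phi_0\ge0$, then $d=1$ and $r=3$. Otherwise the contraction theorem gives a ruling of $S/I$. The preimage $\Phi$ of a general fibre is connected, has class $j\Phi_0$, and has genus $j+1$. Riemann–Hurwitz gives
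$$2j\ge-2r+(r-1)jd.$$
Hence either $d=3$ and $r\le5$, or $d=1$. In the latter case $r\le9$ if $j\ge3$, and $r\le14$ if $j\le2$, by (C5).

If $d=1$, then $C$ is elliptic. No nontrivial translation preserves its normal bundle, so $|G|\le6\cdot14$. If $d=3$, then $g=2$, and $|G|>192$ requires $r=5$ and $|G/I|=48$. Applying (C3) to the fifth power of the normal bundle gives $48\mid15\cdot24$, which is false.

### 6.2. There is no ramification curve of square zero

Suppose there is one. Let $W=\sum(r_C-1)C$, summed over the ramification curves in its isotropic ray. These curves are disjoint. Put $w=KW$.

*Suppose $w\le4$.* For an orbit $O$ in $W$ we have $|G|=r\,KO/\mu\le8/\mu$. By (C1) the signature is $(2,3,7)$. So $W=C$ has genus 3, $r=2$, and $G/I_C=PSL_2(7)$. The central involution has 8 isolated fixed points. The nonabelian subgroup of order 21 of $PSL_2(7)$ lifts to $G$. Its subgroup of order 7 fixes one or eight of these points, so the whole subgroup fixes one. This contradicts Lemma 1(3).

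*Suppose $w>4$.* Put $c_0=4/w<1$. If $K-cW$ is big and $c\le1$, then (1) gives $8-2cw\le3(4-cw)$, so $c\le c_0$. Hence the isotropic class $K-c_0W$ is not big, and it spans a boundary ray of the cone of curves. The divisor $K-W$ is negative on this ray.

The contraction theorem on $(S/G,\Delta_W)$ therefore gives a fibration $f:S\to\mathbb P^1$ whose fibre $\Phi$ lies in this ray. In particular $K\Phi=c_0W\Phi$.

As the Picard number is 2, each fibre has the form $m_i\Phi_i$ with $\Phi_i$ irreducible. Put $\theta=\sum(1-1/m_i)-2$. Let $\delta$ be the sum of the Milnor numbers of the curves $\Phi_i$. Counting Euler numbers gives
$$4=\theta K\Phi+\delta.$$
For $C\subset W$ and $x\in C$, let $i_x$ be the local intersection number of $C$ with the reduced fibre through $x$. Riemann–Hurwitz for $f|_C$ gives $KC=\theta\,C\Phi+\sum_x(i_x-1)$. Therefore
$$\sum_C(r_C-1)\sum_{x\in C}(i_x-1)=w-\theta W\Phi=\delta/c_0.\tag{8}$$

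The group $I_C$ preserves every fibre. Take linearizing coordinates $(u,v)$ at $x$ with $C=\{v=0\}$. The reduced fibre then has an equation $h(u,v^{r_C})=0$, where $h(u,0)$ has order $i_x$. Its Milnor number is at least $(r_C-1)(i_x-1)$. So (8) gives $\delta\ge\delta/c_0$, and hence $\delta=0$.

Thus all reduced fibres are smooth, and $\theta>0$. Take a Galois cover of $\mathbb P^1$ with branching orders exactly $m_i$. The normalized pullback of $f$ is a smooth fibration, étale over $S$, with signature zero. Its relative canonical divisor has square zero, so it is isotrivial by Arakelov's theorem.

After a further unramified base change, which we may take Galois over $\mathbb P^1$, the fibration becomes a product. The Galois group acts freely on this product and preserves the projection to the base. It acts diagonally, because the fibre has finite automorphism group. So $S$ is isogenous to a product of unmixed type, and $|G|\le192$ by [CF]. This is a contradiction.

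### 6.3. Actions with isolated fixed points

Every nontrivial element of $G$ now has exactly four fixed points. A nontrivial stabilizer $H$ acts freely on the punctured tangent space. So its abelian subgroups are cyclic, and its only possible involution is $-1$. In particular $H$ has nontrivial centre.

An element and its nontrivial powers have the same fixed points. It follows that all nontrivial elements of $H$ have the same four fixed points. Thus the nontrivial stabilizers, which we call *components*, form a partition of $G$. The group $N(H)/H$ acts freely on the four points, so its order divides 4.

**Orders of components.** Suppose $H$ is cyclic. Since $\dim V=9$, some $H$-eigensection vanishes at all four points. The group acts freely off its divisor, so Lemma 2 gives $|H|\le52$.

Suppose $H$ is nonabelian. A central element is scalar at all four points, and the signature formula shows that it has order at most 2. So $H/\{\pm1\}$ is dihedral or has order $\le60$. In all cases $|H|\le120$, and the partition is nontrivial.

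An element of $N(H)\setminus H$ lies in another component, so its order equals its order modulo $H$. Consequently:

$(**)$ *If $\tau\in N(H)$ has order 2 modulo $H$, then $\tau$ inverts $H$, and $H$ is cyclic.*

Indeed, every element of the coset $\tau H$ is an involution.

**No component is normal.** If $H$ were normal, it would be cyclic by $(**)$, with $|G/H|=4$ and $49\le|H|\le52$. If $G/H=\mathbb Z_2^2$, then $(**)$ forces $H$ to have exponent 2. So $G/H=\mathbb Z_4$, and $-1$ is a square modulo $|H|$. This gives $|H|=50$.

Let $x$ generate $G/H$, and let $\sigma$ be the involution of $H$. Then $x$ and $x\sigma$ have the same nontrivial square, so they lie in one component. That component contains $\sigma$, a contradiction.

**There is no nontrivial abelian normal subgroup.** The Sylow subgroups of odd order have fixed points, since $e=4$, so they are cyclic. A normal subgroup of prime order would lie in a normal component. So a minimal abelian normal subgroup is $M=\mathbb Z_2^n$ with $n\ge2$.

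Let $H$ be the component of an involution $\sigma\in M$. Then $M\subset N(H)$ and $M\cap H=\langle\sigma\rangle$, so $n\le3$. An element of $M\setminus H$ inverts $H$, so all squares in $H$ lie in $M\cap H$. Hence $|H|\le4$, and the centralizer of $\sigma$ has order at most 16. Thus $|G|\le7\cdot16$, a contradiction.

**The remaining groups.** We apply (Q4).

* Suppose $G=Sz(v)$. A Sylow 2-subgroup has order $\ge64$, has exponent 4, and centralizes an involution. So it meets some component in a group of order $\ge16$ with a unique involution. Such a group has an element of order 8, which is impossible.
* Suppose $G=PSL_2(v)$ or $PGL_2(v)$ with $v$ odd. Then $v$ is prime, since odd Sylow subgroups are cyclic. The subgroup $\mathbb Z_v$ is its own centralizer, so it is a component. Hence $(v-1)/2$ divides 4, and $|G|\le120$.
* Suppose $G=PSL_2(2^n)$. The argument just used for $M$ gives $n\le3$. Only $G=PSL_2(8)$ remains.

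Let $x\in PSL_2(8)$ have order 9. An involution inverting $x$ permutes its four fixed points freely. So the pairs of eigenvalues at these points have the form
$$(\alpha,\beta),\quad(\alpha^{-1},\beta^{-1}),\quad(\gamma,\varepsilon),\quad(\gamma^{-1},\varepsilon^{-1}),$$
and all entries are primitive ninth roots of unity.

The six products of two of the numbers $\cot(\pi/9)$, $\cot(2\pi/9)$, $\cot(4\pi/9)$, with repetition allowed, are distinct. Since the signature is zero, the signature formula forces the four pairs to be $(\alpha^{\pm1},\beta^{\pm1})$. The holomorphic Lefschetz formula then gives
$$\mathrm{tr}(x|V)=(1+\alpha+\alpha^{-1})(1+\beta+\beta^{-1}),\qquad\mathrm{tr}(x^3|V)=0.$$
Each factor in the first expression has norm $\pm3$ in the cubic field $\mathbb Q(\cos\frac{2\pi}9)$. So the product has norm 9, and it is irrational.

On the other hand, consider the character table of $PSL_2(8)$. A 9-dimensional representation with trace zero on elements of order 3 is of one of three kinds:

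* irreducible;
* the sum of the 8-dimensional and the trivial representation;
* the sum of the rational 7-dimensional representation and two trivial ones.

Its trace on $x$ is $0$, $0$ or $3$ respectively. This contradiction proves that $|G|\le192$ when $p_g=0$ and $K^2=8$.

## 7. Proof of the theorem

The case $q>0$ is [CLZ, CL]. For $q=0$ and $p_g>0$, apply Propositions 7 and 8. For $p_g=0$, apply Proposition 9 if $K^2\le7$, Section 6 if $K^2=8$, and (Q5) if $K^2=9$. The example of [CF] attains 192. ∎

The bound also holds for non-minimal surfaces of general type, since their numerically trivial automorphisms descend to numerically trivial automorphisms of the minimal model.

## References

[BCP] I. Bauer, F. Catanese, R. Pignatelli, *Surfaces of general type with geometric genus zero: a survey*, arXiv:1004.2583.

[Ca] J.-X. Cai, *Automorphisms of a surface of general type acting trivially in cohomology*, Tohoku Math. J. 56 (2004).

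[CF] F. Catanese, D. Frapporti, *Cohomologically or numerically trivial automorphisms of surfaces of general type*, arXiv:2601.18389.

[Ch] Y. Chen, *Notes on automorphisms of surfaces of general type with $p_g=0$ and $K^2=7$*, arXiv:1408.2254.

[CL] J.-X. Cai, W. Liu, *Automorphisms of surfaces of general type with $q=1$ acting trivially in cohomology*, arXiv:1308.3952.

[CLZ] J.-X. Cai, W. Liu, L. Zhang, *Automorphisms of surfaces of general type with $q\ge2$ acting trivially in cohomology*, arXiv:1209.6447.

[CS] D. Cartwright, T. Steger, *Enumeration of the 50 fake projective planes*, C. R. Math. Acad. Sci. Paris 348 (2010).

[GP] R. V. Gurjar, A. J. Parameswaran, *Open surfaces with non-positive Euler characteristic*, Compositio Math. 99 (1995), 213–229.

[H] O. Haution, *Fixed point theorems involving numerical invariants*, arXiv:1802.01407.

[L] A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. 86 (2003); arXiv:math/0012180.

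[MP] M. Mendes Lopes, R. Pardini, *The degree of the bicanonical map of a surface with $p_g=0$*, arXiv:math/0505231.

[PY] G. Prasad, S.-K. Yeung, *Fake projective planes*, Invent. Math. 168 (2007).

[S] M. Suzuki, *On a finite group with a partition*, Arch. Math. 12 (1961), 241–254.
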